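\documentclass[11pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{thm}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\newtheoremstyle{dfn}{1em}{3pt}{}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{thm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{dfn}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remarks}
\numberwithin{equation}{subsection}
\newcommand{\para}{\par\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection.}\ }

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\mbf}{\mathbf}
\newcommand{\A}{\mb{A}}
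\newcommand{\Fp}{\mb{F}_p}
\newcommand{\cF}{\mc{F}}
\newcommand{\cG}{\mc{G}}
\newcommand{\cL}{\mc{L}}
\newcommand{\cO}{\mc{O}}
\newcommand{\Cons}{\mr{Cons}}
\newcommand{\FlEt}{\mr{Fl\acute{E}t}}
\newcommand{\Mdf}{\mr{Mdf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Lin}{\mr{Lin}_\tau}
\newcommand{\SSt}{\mr{SS}_\tau}
\newcommand{\pr}{\mr{pr}}
\newcommand{\dif}{\mr{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Deforming flat \'etale systems to dimension zero\\ with one function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
In \cite{A1}, T.~Abe constructs the characteristic cycle of an \'etale sheaf by deforming the sheaf to one with finite support.
The deformation goes back to Laumon \cite{La}: given a sheaf $\cF$ and a function $h$, one takes the nearby cycles of $\cF\otimes\cL(th)$ at $t=\infty$, where $\cL$ is the Artin--Schreier sheaf.
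This has to be done for families of sheaves, called {\em flat \'etale systems}, and the construction rests on the main theorem of \cite{A2}.
That theorem says that, for a morphism of finite type $X\to S$ of noetherian affine $\Fp$-schemes, a system with support of relative dimension $\leq d$ is brought to relative dimension $\leq d-1$ by finitely many successive deformations.
Their number comes out of a noetherian induction and is not controlled.

We show that one deformation is enough, that it reaches dimension $0$, and that almost every function will do.
Let $S$ be a separated noetherian $\Fp$-scheme and $X\to S$ a separated morphism of finite type.
Fix $x_1,\dots,x_n\in\cO(X)$ such that $X\to\A^n_S$ is quasi-finite; such functions exist if $X$ and $S$ are affine.
Let $F\in\FlEt(X/S)$, and let $\mbf{f}$ be a finite ordered set of functions on $X$, possibly empty.
The terminology of the next two statements is recalled in \S\ref{sect5}.

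\begin{thmA}[Theorem \ref{main}]
 There is a polynomial $h\in\Fp[x_1,\dots,x_n]$ such that $F[\{\mbf{V}_i\}]_\infty$ belongs to $\FlEt_0$ for every $\Mdf$-sequence $\{\mbf{V}_i\}$ adapted to $(F;\mbf{f}\vee\{h\})$.
 Among the polynomials of degree $\leq D$, the proportion for which this fails tends to $0$ exponentially in $D$.
\end{thmA}

In \cite{A2} the functions $\mbf{f}$ may depend on a parameter in the algebraic simplex $\Delta^m$.
This is the case of the base $S\times\Delta^m$, and $h$ is still a function on $X$.
Thus Theorem A contains the main theorem of \cite{A2}.

Over a finite field the degree of $h$ must depend on $F$ (see \ref{remarks}).
Over an infinite field it can be bounded in terms of $\dim S$ alone, and we find the exact bound for each target dimension. Put
\[
 N(d,D):=\binom{D+d}{d}-\binom{\lfloor D/p\rfloor+d}{d},
\]
the number of monomials of degree $\leq D$ in $d$ variables which are not $p$-th powers.

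\begin{thmB}[Theorem \ref{maindeg}]
 Let $S$ be of finite type over an infinite field $k$, and let $1\leq d\leq n$.
 If $\dim S<N(d,D)$, then for a general $h\in k[x_1,\dots,x_n]$ of degree $\leq D$ and every $\Mdf$-sequence adapted to $(F;\mbf{f}\vee\{h\})$, the system $F[\{\mbf{V}_i\}]_\infty$ belongs to $\FlEt_{d-1}$.
 On the other hand, there is a system on $\A^n_S$ with $\dim S=N(d,D)$ for which no $h\in k[x_1,\dots,x_n]$ of degree $\leq D$ has this property.
\end{thmB}

For instance, the least degree which brings all systems over bases of dimension $e$ to dimension $0$ is $e+1+\lfloor e/(p-1)\rfloor$.

Let us explain the method. Write $\tau=1/t$.
The difficulty is that the point of $S$ moves with $\tau$.
The sheaves $\cL(sx)$ on $\A^1$ form a one-parameter family, and the twist by $\cL(ax/\tau)$ is undone along $s=-a/\tau$.
Hence no linear function works for this family, although every non-zero one works for any fixed member.
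Our main observation is that replacing $h$ by $h+\tau g$ does not change $h$ at $\tau=0$, but twists the nearby cycles by $\cL(g)$.
For a general value of $h$ at $\tau=0$, all the nearby cycles that can occur depend on at most $\dim S$ parameters.
A sheaf with support of dimension $\geq d$ has twists depending on $N(d,D)$ parameters.
Comparing the two numbers gives Theorem B.

This argument does not produce a polynomial over $\Fp$.
For that we need a condition on $h$ whose complexity does not grow with the degree, and we obtain it from a singular support.
Let $K$ be an algebraically closed field of characteristic $p$ with a valuation of height $1$.
Let $V$ be its valuation ring, $\kappa$ its residue field, and $\tau\neq0$ a non-unit of $V$.
Denote the nearby cycle functor by $\Psi$.

\begin{thmC}[Theorem \ref{ssthm}]
 For a constructible complex $\cF$ on $\A^n_K$, there is a smallest closed subset $\SSt(\cF)\subset T^*\A^n_\kappa$ such that
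 \[
  \Supp\Psi\bigl(\cF\otimes\cL(h/\tau)\bigr)\subset(\dif\bar h)^{-1}\bigl(\SSt(\cF)\bigr)
  \qquad\text{for all }h\in V[x_1,\dots,x_n].
 \]
 Its dimension is $\leq n$. When $\cF$ runs over the fibers of a constructible complex over a noetherian base, its degree is bounded independently of the fiber, of $K$ and of $\tau$.
\end{thmC}

Theorem A follows from Theorem C by a counting argument, in which we borrow from Poonen \cite{P} the device of moving $\dif h$ by $p$-th powers.

Theorem C is an analogue of Beilinson's theorem on the singular support \cite{B}, and our use of the Fourier transform is modeled on his use of the Radon transform.
The dimension bound is proved differently, by the parameter count above.
When the base is a point, Beilinson's theorem supplies functions with isolated characteristic points; see \cite{S} and \cite{BXY}.
Hu and Yang \cite{HY} construct a relative singular support after shrinking the base, which discards the degenerations studied here.
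Saito, Xiong and Yang \cite{SXY} describe the singular support over a field through specialization and the Fourier transform.
The set $\SSt(\cF)$ need not be conical, and in this respect it resembles the microsupports used in the transcendental setting in \cite{Tam} and \cite{Tak}.
We use none of these results, nor the admissibility theorem on which \cite{A2} is based.
Our main input is the theory of nearby cycles over valuation rings, in the form given by Hansen and Scholze \cite{HS}.

The paper is organized as follows.
In \S\ref{sect1} we put all the nearby cycles of a family into one family.
In \S\ref{sect2} we carry out the parameter count.
Theorem C is proved in \S\ref{sect3}, and polynomials over $\Fp$ are counted in \S\ref{sect4}.
These sections deal with complexes rather than their classes in a Grothendieck group.
We pass to flat \'etale systems in \S\ref{sect5}, and prove Theorems A and B in \S\ref{sect6}.

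\subsection*{Notations and conventions}
All schemes are over $\Fp$, and $k$ denotes a field of characteristic $p$.
We fix a finite local ring $\Lambda$ of residue characteristic $\ell\neq p$ and a non-trivial character $\psi\colon\Fp\to\Lambda^\times$.
Then $\psi(a)-1$ is a unit for $a\neq0$.
(A product of such rings is treated factor by factor.)
We write $\Cons(Y)$ for $D_{\mr{ctf}}(Y,\Lambda)$, and $\cL(f)$ for the Artin--Schreier sheaf of a function $f$.
Tate twists are ignored, and ULA stands for universally locally acyclic.
The support of a complex is the closure of the constructible set where its stalk is non-zero.
Geometric points have algebraically closed fields.

A {\em valued field} $K$ is an algebraically closed field with a valuation of height $1$.
Its valuation ring, maximal ideal and residue field are $V$, $\mathfrak{m}$ and $\kappa$, and a bar denotes reduction.
It is {\em over $k$} if $k\subset V$.
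A {\em Gauss extension} of $K$ in variables $b_i$ is an algebraic closure of $K(b_i)$ with an extension of the Gauss valuation.
Its residue field is an algebraic closure of the purely transcendental extension $\kappa(\bar b_i)$.

We put $x=(x_1,\dots,x_n)$, give $T^*\A^n$ the coordinates $(x,\xi)$, and view $\dif h$ as a section of $T^*\A^n\to\A^n$.
Constructible subsets of an affine space over an algebraically closed field are identified with their sets of rational points.
The {\em degree} of a closed subset is the sum of the degrees of its irreducible components.
We use the following facts from \cite{He}.
Degrees satisfy B\'ezout's inequality and do not increase under linear projection.
An irreducible closed subset of degree $\leq\delta$ is cut out by polynomials of degree $\leq\delta$.

\section{Preliminary --- Nearby cycles over valuation rings}
\label{sect1}

\para\label{HSfacts}
We use three results of \cite{HS}, which build on work of Deligne, Gabber, Huber and Lu--Zheng \cite{LZ}.
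Let $f\colon Y\to Y'$ be a separated morphism of finite presentation between quasi-compact quasi-separated schemes.
\begin{enumerate}
 \item[(a)] \cite[Theorem 1.7]{HS}. Let $Y'$ be the spectrum of a valuation ring, of any height, with algebraically closed fraction field $K$, and let $j\colon Y_K\to Y$.
 Then $j^*$ is an equivalence from the ULA objects of $\Cons(Y)$ to $\Cons(Y_K)$, with inverse $\mr{R}j_*$.
 \item[(b)] \cite[Proposition 1.8]{HS}. A ULA complex over a cofiltered limit of affine $Y'$-schemes comes from a ULA complex at a finite stage.
 \item[(c)] \cite[Theorem 1.6]{HS}. An object $\mc{M}\in\Cons(Y)$ is ULA if and only if it is dualizable in the category of cohomological correspondences over $Y'$.
 It is also equivalent that, after base change to the valuation ring of any valued field, $\mc{M}\to\mr{R}j_*j^*\mc{M}$ be an isomorphism on the special fiber.
\end{enumerate}
For a valued field $K$, a separated $V$-scheme $Y$ of finite presentation and $\cF\in\Cons(Y_K)$, put $\Psi(\cF):=(\mr{R}j_*\cF)|_{Y_\kappa}$.
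By (a), this is the special fiber of any ULA extension of $\cF$.
In particular $\Psi$ commutes with extensions of valued fields.
It also commutes with proper pushforward and with restriction to open subschemes, and
\begin{equation}
 \label{twist}
 \Psi\bigl(\cF\otimes\cL(g)\bigr)\cong\Psi(\cF)\otimes\cL(\bar g)\qquad\text{for }g\in\cO(Y).
\end{equation}

\begin{lem}
 \label{vanish}
 Let $f\colon Y\to Y'$ be a morphism of separated $V$-schemes of finite presentation.
 Let $\mc{M}\in\Cons(Y)$ be ULA over $Y'$ and zero on $Y_\kappa$.
 Then $\Psi(\mc{M}_K\otimes f^*\mc{H})=0$ for every $\mc{H}\in\Cons(Y'_K)$.
\end{lem}
\begin{proof}
 Let $\mc{M}^\vee$ be the relative Verdier dual of $\mc{M}$. Dualizability gives
 \[
  \mc{M}\otimes f^*\mr{R}j_*\mc{H}\cong\mr{R}\mc{H}om(\mc{M}^\vee,f^!\mr{R}j_*\mc{H})
  \cong\mr{R}j_*\mr{R}\mc{H}om(\mc{M}^\vee_K,f_K^!\mc{H}).
 \]
 So the left side is the direct image of its generic fiber $\mc{M}_K\otimes f^*\mc{H}$. It vanishes on $Y_\kappa$ because $\mc{M}$ does.
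\end{proof}

\begin{dfn}
 Let $B$ be an affine $k$-scheme of finite type and $X\to B$ a separated morphism of finite type.
 A {\em family} on $X/B$ is a pair $(T,\cF)$, where $T$ is a $B$-scheme of finite type and $\cF\in\Cons(X_T)$.
 For a valued field $K$ over $k$, a point $s\in T(K)$ is {\em centered on $B$} if its image lies in $B(V)$.
 The fiber $\cF_s$ then lives on the generic fiber of $X\times_B\Spec V$, so that $\Psi(\cF_s)$ is defined.
 A {\em degeneration} of $T$ is a triple $(K,s,\tau)$ with $s$ centered on $B$ and $\tau\in\mathfrak{m}\setminus\{0\}$.

 A {\em family on $\A^n_k$} is a family on $\A^n_k/\Spec k$. In this case there is no condition on $s$.
\end{dfn}

The next result is a form of Orgogozo's theorem \cite{O}; compare \cite{A3} for ULA extensions over an alteration.
We include a proof of the form we need.

\begin{prop}
 \label{model}
 Let $(T,\cF)$ be a family on $X/B$.
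 There exist an affine $B$-scheme $Z$ of finite type with $\dim Z\leq\dim T$, a dense open subscheme $Z^\circ$, a $B$-morphism $q\colon Z^\circ\to T$, and a complex $\cG\in\Cons(X_Z)$, ULA over $Z$ and extending $q^*\cF$, with the following property.
 For every $s\in T(K)$ centered on $B$, there is $z\in Z(V)$ whose generic point lies in $Z^\circ$ and is sent to $s$.
 For any such $z$ we have $\Psi(\cF_s)\cong\cG_{\bar z}$.
\end{prop}
\begin{proof}
 The last assertion is \ref{HSfacts}(a).
 By noetherian induction and by taking disjoint unions, we may assume that $T=\Spec A$ is integral, and it suffices to lift the points $s$ of some non-empty open subset of $T$.

 Let $L$ be an algebraic closure of the fraction field of $A$.
 Let $\mathfrak{Z}$ be the Zariski--Riemann space of valuation rings of $L$ containing the image of $\cO(B)$.
 For $W\in\mathfrak{Z}$, by \ref{HSfacts}(a) and (b), the complex $\cF_L$ comes from a ULA complex over a finitely generated $\cO(B)$-subalgebra of $W$.
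 As $\mathfrak{Z}$ is quasi-compact, we obtain finitely many such algebras $R_i\subset L$, with ULA complexes $\cG_i$, such that each $W\in\mathfrak{Z}$ contains some $R_i$.
 Choose a finitely generated subalgebra $A'\subset L$, containing $A$ and the $R_i$, over which all the isomorphisms $\cG_{i,L}\cong\cF_L$ are defined.

 Compactify each $\Spec R_i$ over $B$.
 Let $P$ be an integral proper $B$-scheme which contains $\Spec A'$ as a dense open subscheme and maps to all these compactifications.
 We have $\dim P=\dim T$.
 Let $U_i\subset P$ be the inverse image of $\Spec R_i$.
 Every point of $P$ is the center of some $W\in\mathfrak{Z}$, so the $U_i$ cover $P$.
 Let $Z$ be the disjoint union of finite affine open coverings of the $U_i$, let $\cG$ be given by the pullbacks of the $\cG_i$, and let $Z^\circ$ be the inverse image of $\Spec A'$.

 The image of $\Spec A'$ contains a non-empty open subset of $T$.
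 A $K$-point of this subset lifts to $\Spec A'$.
 If it is centered on $B$, the lift extends to a $V$-point of $P$, and this lifts to $Z$ because $V$ is local.
\end{proof}

\begin{cor}
 \label{limitfam}
 Let $(T,\cF)$ be a family on $X/B$ and $f\in\cO(X)$.
 There is a family $(T',\cF')$ on $X/B$ with $\dim T'\leq\dim T$ and with the following property.
 For every degeneration $(K,s,\tau)$ of $T$ there is $s'\in T'(\kappa)$, lying over the reduction of the image of $s$ in $B(V)$, such that
 $\Psi(\cF_s\otimes\cL(f/\tau))\cong\cF'_{s'}$.
\end{cor}
\begin{proof}
 Apply the proposition to the family $(T\times\mb{G}_m,\cF\otimes\cL(f/\tau))$ over $B\times\A^1$, where $\tau$ is now the coordinate of $\A^1$.
 Let $T'\subset Z$ be the zero locus of $\tau$, and let $\cF'$ be the restriction of $\cG$.
 Since $T'$ does not meet $Z^\circ$, we have $\dim T'\leq\dim Z-1\leq\dim T$.
\end{proof}

\section{Variation of Artin--Schreier twists}
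\label{sect2}

\begin{lem}
 \label{descent}
 Let $\kappa\subset\Omega$ be algebraically closed fields and $\cG\in\Cons(\A^n_\kappa)$.
 Let $Y$ be an irreducible component of $\Supp\cG$, and assume that the coordinates $x_i$ $(i\in I)$ are algebraically independent on $Y$.
 Let $g\in\Omega[x_i\,;\,i\in I]$ be a linear combination of monomials which are not $p$-th powers.
 If $\cG_\Omega\otimes\cL(g)$ is isomorphic to the base change of an object of $\Cons(\A^n_\kappa)$, then the coefficients of $g$ lie in $\kappa$.
\end{lem}
\begin{proof}
 Enlarging $I$, we may assume that the function field $\Omega(Y)$ of $Y_\Omega$ is finite over $L_0:=\Omega(x_i\,;\,i\in I)$.
 Let $Q$ be the $\Omega$-span of the monomials in the $x_i$ $(i\in I)$ which are not $p$-th powers, and put $\wp(u)=u^p-u$.
 The map $Q\to L_0/\wp L_0$ is injective.
 Indeed, if $\wp(u)\in Q$ then $u$ is a polynomial by normality.
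 The leading monomial of $\wp(u)$, if there is one, is then a $p$-th power, so $\wp(u)=0$.

 For $\sigma\in\mr{Aut}(\Omega/\kappa)$, the hypothesis gives $\cG_\Omega\otimes\cL(\sigma g-g)\cong\cG_\Omega$.
 Some cohomology sheaf of $\cG_\Omega$ has a non-zero stalk $M$ at the generic point of $Y_\Omega$.
 Let $L/\Omega(Y)$ be a finite extension whose absolute Galois group acts trivially on $M$.
 This group also acts trivially on the twist of $M$ by $\cL(\sigma g-g)$.
 Since $\psi(a)-1$ is a unit for $a\neq0$, it follows that $\sigma g-g\in\wp L$.

 The kernel of $L_0/\wp L_0\to L/\wp L$ is finite, because $L/L_0$ is finite.
 Hence the orbit of $g$ under $\mr{Aut}(\Omega/\kappa)$ is finite.
 An element of $\Omega\setminus\kappa$ has an infinite orbit, and the lemma follows.
\end{proof}

Let $E_D$ be the affine space over $k$ of polynomials in $x$ of degree $\leq D$.

\begin{prop}
 \label{generic}
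 Let $(T,\cF)$ be a family on $\A^n_k$ with $\dim T\leq e$, and let $1\leq d\leq n$.
 There is a closed subset $\Theta\subset E_D$ of codimension $\geq N(d,D)-e$ such that
 \[
  \dim\Supp\Psi\bigl(\cF_s\otimes\cL(h/\tau)\bigr)<d
 \]
 for every degeneration $(K,s,\tau)$ of $T$ and every $h\in E_D(V)$ with $\bar h\notin\Theta$.
\end{prop}
\begin{proof}
 Put $N=N(d,D)$.
 Apply Corollary \ref{limitfam} with $B=E_D$, with the family $T\times E_D$, and with $f$ the universal polynomial.
 We get $(T',\cF')$ with $\dim T'\leq e+\dim E_D$.
 Let $\Theta$ be the closure of the constructible set over which the fibers of $T'\to E_D$ have dimension $\geq N$.
 Its codimension is $\geq N-e$.

 Let $\bar h\notin\Theta$ and $\cG=\Psi(\cF_s\otimes\cL(h/\tau))$.
 Suppose that $\Supp\cG$ has a component $Y$ of dimension $\geq d$.
 Choose $d$ coordinates which are algebraically independent on $Y$.
 Let $\mu_1,\dots,\mu_N$ be the monomials in them of degree $\leq D$ which are not $p$-th powers.
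 Pass to a Gauss extension in variables $b_1,\dots,b_N$, with residue field $\Omega$, and put $g=\sum b_i\mu_i$.
 The polynomial $h+\tau g$ has reduction $\bar h$. By (\ref{twist}) and the choice of $T'$,
 \[
  \cG_\Omega\otimes\cL(\bar g)\cong\Psi\bigl(\cF_s\otimes\cL((h+\tau g)/\tau)\bigr)\cong\cF'_{s'}
 \]
 for an $\Omega$-point $s'$ of the fiber of $T'$ over $\bar h$.

 This fiber is a $\kappa$-scheme of dimension $<N$.
 So $s'$ is defined over an algebraically closed field $\kappa_1$ with $\kappa\subset\kappa_1\subset\Omega$ and $\trdeg(\kappa_1/\kappa)<N$.
 Lemma \ref{descent}, applied over $\kappa_1$, shows that $\bar b_1,\dots,\bar b_N\in\kappa_1$. This is a contradiction.
\end{proof}

\begin{ex}
 \label{sharp}
 Let $i\colon\A^d\to\A^n$ be a coordinate subspace.
 Let $\mu_1,\dots,\mu_N$, with $N=N(d,D)$, be the monomials on $\A^d$ of degree $\leq D$ which are not $p$-th powers.
 Consider
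 \[
  T=\A^N_k,\qquad\cF=i_*\cL(s_1\mu_1+\dots+s_N\mu_N).
 \]
 Over a valued field $K$ we have $\cL(c\mu^p)\cong\cL(c^{1/p}\mu)$ and $\cL(c)\cong\Lambda$ for $c\in K$.
 Hence, for any $h\in E_D(V)$ and any $\tau$, the sheaf $i^*\cL(h/\tau)$ is isomorphic to $\cL(\sum c_j\mu_j)$ for some $c\in K^N$.
 For $s=-c$ we get $\Psi(\cF_s\otimes\cL(h/\tau))\cong i_*\Lambda$.
 Thus, for $e=N(d,D)$, the set $\Theta$ may have to be all of $E_D$.
\end{ex}

\section{Singular support of a degeneration}
\label{sect3}

\begin{dfn}
 Let $K$ be a valued field, $\tau\in\mathfrak{m}\setminus\{0\}$ and $\cF\in\Cons(\A^n_K)$. Put
 \[
  \Lin(\cF):=\bigl\{(y,\bar a)\in\kappa^n\times\kappa^n\ \big|\ a\in V^n,\ \Psi\bigl(\cF\otimes\cL(\pair{a}{x}/\tau)\bigr)_y\neq0\bigr\}.
 \]
 We define $\SSt(\cF)$ to be the closure of $\Lin(\cF)$ in $T^*\A^n_\kappa$.
\end{dfn}

Note that all the lifts $a$ of $\bar a$ are allowed.
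Every $\cF$ is a fiber of a family on $\A^n_{\Fp}$, so the next lemma applies to it.

\begin{lem}
 \label{definable}
 Let $(T,\cF)$ be a family on $\A^n_{\Fp}$.
 For every degeneration $(K,s,\tau)$, the set $\Lin(\cF_s)$ is constructible, and its formation commutes with extensions of $K$.
 The degree of $\SSt(\cF_s)$ is bounded independently of $(K,s,\tau)$.
\end{lem}
\begin{proof}
 We may assume $T$ affine.
 Apply Proposition \ref{model} to the complex $\cF\otimes\cL(\pair{a}{x}/\tau)$, parametrized by $(s,\tau,a)\in T\times\mb{G}_m\times\A^n$, with $B=\Spec\Fp$.
 Let $C\subset\A^n\times Z$ be the constructible set where $\cG$ is non-zero.
 Then $(y,\xi)\in\Lin(\cF_s)$ if and only if there exist $a\in V^n$ and $z\in Z(V)$ such that
 \[
  z_K\in Z^\circ,\qquad q(z_K)=(s,\tau,a),\qquad\bar a=\xi,\qquad(y,\bar z)\in C.
 \]
 This is a first order formula in $(s,\tau,y,\xi)$, and it does not depend on $K$.

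 The theory of algebraically closed non-trivially valued fields eliminates quantifiers in the language with sorts for the field, the value group and the residue field, and with the function $\mr{Res}(u,v)$, equal to the residue of $u/v$ when this is defined and to $0$ otherwise.
 This is Robinson's theorem in the form \cite[Theorem 2.1.1]{HHM}.
 So our formula is equivalent, for all $K$ at once, to a Boolean combination of conditions on $(s,\tau)$ alone and of finitely many polynomial equations in $(y,\xi)$.
 The coefficients of these equations are fixed polynomials in terms $\mr{Res}(u(s,\tau),v(s,\tau))$, where $u$ and $v$ are polynomials.

 The first two assertions follow.
 Moreover, $\SSt(\cF_s)$ is a union of irreducible components of the zero sets of subsets of these equations.
 B\'ezout's inequality gives the last assertion.
\end{proof}

\begin{prop}
 \label{dimbound}
 For $\cF\in\Cons(\A^n_K)$, we have $\dim\SSt(\cF)\leq n$.
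\end{prop}
\begin{proof}
 Let $K'$ be an extension of $K$, with valuation ring $V'$ and residue field $\kappa'$.
 Let $a\in V'^n$, put $\cG=\Psi(\cF_{K'}\otimes\cL(\pair{a}{x}/\tau))$, and let $y\in\kappa'^n$ satisfy $\cG_y\neq0$.
 By Lemma \ref{definable}, every generic point of $\SSt(\cF)$ is the image of such a point $(y,\bar a)$, for a Gauss extension $K'$.
 So it suffices to show that $\trdeg(\kappa(y,\bar a)/\kappa)\leq n$.

 Let $Y$ be a component of $\Supp\cG$ containing $y$, and let $d=\dim Y$.
 After renumbering, $x_1,\dots,x_d$ are algebraically independent on $Y$.
 Let $K''$ be a Gauss extension of $K'$ in variables $b_1,\dots,b_d$, with residue field $\Omega$, and put $b=(b_1,\dots,b_d,0,\dots,0)$.
 Let $K_1$ be the algebraic closure in $K''$ of the field generated over $K$ by the $n$ coordinates of $a+\tau b$.
 Let $\kappa_1\subset\Omega$ be its residue field. Then
 \[
  \trdeg(\kappa_1/\kappa)\leq\trdeg(K_1/K)\leq n.
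 \]
 The complex $\cF\otimes\cL(\pair{a+\tau b}{x}/\tau)$ is defined over $K_1$.
 By (\ref{twist}), the complex $\cG_\Omega\otimes\cL(\pair{\bar b}{x})$ is therefore defined over $\kappa_1$.
 We draw two conclusions from this. Put $\kappa_0=\kappa'\cap\kappa_1$.

 First, the component $Y_\Omega$ of its support is defined over $\kappa_1$ as well as over $\kappa'$.
 The ideal of $Y_\Omega$ has a smallest field of definition, so $Y$ is defined over $\kappa_0$.
 Also $\bar a\in\kappa_0^n$, as it is the reduction of both $a$ and $a+\tau b$. Hence
 \[
  \trdeg(\kappa(y,\bar a)/\kappa)\leq\trdeg(\kappa_0/\kappa)+d.
 \]
 Second, by Lemma \ref{descent} applied over the algebraic closure of $\kappa'\kappa_1$, the elements $\bar b_1,\dots,\bar b_d$ are algebraic over $\kappa'\kappa_1$. Hence
 \[
  d\leq\trdeg(\kappa'\kappa_1/\kappa')\leq\trdeg(\kappa_1/\kappa_0).
 \]
 Together these give $\trdeg(\kappa(y,\bar a)/\kappa)\leq\trdeg(\kappa_1/\kappa)\leq n$.
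\end{proof}

\para
It remains to pass from linear functions to all polynomials.
Let $\pr_1,\pr_2$ be the projections of $\A^n_x\times\A^n_\xi$, and consider the Fourier transform
\[
 \widehat{\cF}:=\mr{R}\pr_{2!}\bigl(\pr_1^*\cF\otimes\cL(\pair{x}{\xi}/\tau)\bigr)[n].
\]
By the inversion formula \cite[1.2.2.1]{La}, the transform of $\widehat{\cF}$ is $[-1]^*\cF$. Consequently
\begin{equation}
 \label{inversion}
 \cF\otimes\cL(h/\tau)\cong\mr{R}\pr_{1!}\Bigl(\pr_2^*\widehat{\cF}\otimes\cL\bigl((h(x)-\pair{x}{\xi})/\tau\bigr)\Bigr)[n].
\end{equation}
Put $\rho(x,\xi)=(\xi,-x)$.

\begin{prop}
 \label{fourier}
 Let $\Sigma=\rho^{-1}(\SSt(\widehat{\cF}))$. For every $h\in V[x]$, the support of $\Psi(\cF\otimes\cL(h/\tau))$ is contained in $(\dif\bar h)^{-1}(\Sigma)$.
\end{prop}
\begin{proof}
 Let $\mc{K}$ be the extension by zero to $(\A^n\times\mb{P}^n)_K$ of the complex $\pr_2^*\widehat{\cF}\otimes\cL((h-\pair{x}{\xi})/\tau)$.
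 Let $\Gamma$ be the graph of $\dif h$; it is closed in $(\A^n\times\mb{P}^n)_V$ and contained in $\A^{2n}_V$.
 By (\ref{inversion}) and proper base change, it suffices to show that $\Psi(\mc{K})$ is supported on $\Gamma_\kappa\cap\Sigma$.

 {\em Step 1: $\Psi(\mc{K})$ vanishes outside $\Gamma_\kappa$.}
 Let $\mc{N}$ be the extension by zero of $\cL((h-\pair{x}{\xi})/\tau)$ from $\A^{2n}_K$ to $(\A^n\times\mb{P}^n)_V$.
 Take homogeneous coordinates $\eta_0,\dots,\eta_n$ with $\xi_i=\eta_i/\eta_0$, and work on a chart $O\subset\mb{P}^n_V$ on which one of them equals $1$.
 On $\A^n\times O$, the sheaf $\mc{N}$ is the extension by zero of $\cL(z/\sigma)$, where
 \[
  z=\eta_0h(x)-\sum_{i\geq1}\eta_ix_i,\qquad\sigma=\tau\eta_0.
 \]
 By \cite[2.4.4]{KL}, the extension by zero of $\cL(z/\sigma)$ to $\A^1_z\times\A^1_\sigma$ is ULA over $\A^1_\sigma$.
 The partial derivatives $\eta_0\,\partial h/\partial x_i-\eta_i$ of $z$ have no common zero outside $\Gamma$.
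 So $(z,\pr_2)\colon\A^n\times O\to\A^1\times O$ is smooth outside $\Gamma$, and $\mc{N}$ is ULA over $\mb{P}^n_V$ there.
 Now apply Lemma \ref{vanish}, taking for $\mc{H}$ the extension by zero of $\widehat{\cF}$ to $\mb{P}^n_K$.

 {\em Step 2: $\Psi(\mc{K})$ vanishes on $\A^{2n}_\kappa\setminus\Sigma$.}
 Let $U=\A^{2n}_V\setminus\Sigma$. It is quasi-compact because $V$ has height $1$.
 Let $\mc{M}$ be the extension by zero of $\pr_2^*\widehat{\cF}\otimes\cL(-\pair{x}{\xi}/\tau)$ from $\A^{2n}_K$ to $U$.
 We claim that $\mc{M}$ is ULA for $\pr_1\colon U\to\A^n_V$.

 We use the criterion \ref{HSfacts}(c). Let $V'$ be the valuation ring of a valued field $K'$.
 A morphism $\Spec V'\to\A^n_V$ consists of a homomorphism $V\to V'$ and a point $y\in V'^n$.
 If $\tau$ becomes zero in $V'$, the pullback of $\mc{M}$ is zero.
 If $\tau$ becomes a unit, then $V'$ is a $K$-algebra.
 The pullback of $\mc{M}$ is then a twist by a locally constant sheaf of a complex coming from the field $K$, so it is ULA.
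 In the remaining case $K'$ is an extension of the valued field $K$, and the pullback of $\mc{M}$ vanishes on the special fiber.
 Suppose that $\Psi(\widehat{\cF}_{K'}\otimes\cL(-\pair{y}{\xi}/\tau))$ is non-zero at a point $\xi_0$.
 Then $(\xi_0,-\bar y)\in\Lin(\widehat{\cF}_{K'})$, so $(\bar y,\xi_0)$ lies over $\Sigma$ by Lemma \ref{definable}.
 Thus these nearby cycles vanish on the pullback of $U$, and the claim is proved.

 Lemma \ref{vanish}, with $\mc{H}=\cL(h/\tau)$, finishes Step 2.
\end{proof}

\begin{thm}
 \label{ssthm}
 Let $K$ be a valued field, $\tau\in\mathfrak{m}\setminus\{0\}$ and $\cF\in\Cons(\A^n_K)$.
 \begin{enumerate}
  \item $\SSt(\cF)$ is the smallest closed subset $\Sigma\subset T^*\A^n_\kappa$ such that $\Supp\Psi(\cF\otimes\cL(h/\tau))\subset(\dif\bar h)^{-1}(\Sigma)$ for all $h\in V[x]$.
  \item We have $\dim\SSt(\cF)\leq n$ and $\SSt(\widehat{\cF})=\rho(\SSt(\cF))$.
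  \item For a noetherian scheme $T$ and $\cG\in\Cons(\A^n_T)$, there is $\delta$ such that $\deg\SSt(\cG_s)\leq\delta$ for all $K$, all $\tau$ and all $s\in T(K)$.
 \end{enumerate}
\end{thm}
\begin{proof}
 Taking $h$ linear, we see that any closed subset with the property in 1 contains $\SSt(\cF)$.
 So Proposition \ref{fourier} gives $\rho(\SSt(\cF))\subset\SSt(\widehat{\cF})$.
 Applying this to $\widehat{\cF}$, we get
 \[
  \rho(\SSt(\widehat{\cF}))\subset\SSt([-1]^*\cF)=\rho^2(\SSt(\cF)).
 \]
 Hence $\SSt(\widehat{\cF})=\rho(\SSt(\cF))$, and 1 follows from Proposition \ref{fourier}.
 The dimension bound is Proposition \ref{dimbound}.
 For 3 we may assume $T$ affine. Then $\cG$ is the pullback of a family on $\A^n_{\Fp}$, and Lemma \ref{definable} applies.
\end{proof}

\section{Polynomials over the prime field}
\label{sect4}

\begin{prop}
 \label{count}
 Fix $n,\delta\geq1$. Call $h\in\Fp[x]$ {\em bad} if $(\dif h)^{-1}(\Sigma)$ is infinite for some algebraically closed field $\kappa$ and some closed subset $\Sigma\subset T^*\A^n_\kappa$ of dimension $\leq n$ and degree $\leq\delta$.
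 There are $C,\varepsilon>0$ such that, for all $D$, the proportion of bad polynomials among those of degree $\leq D$ is at most $Cp^{-\varepsilon D}$.
\end{prop}
\begin{proof}
 Call $h$ {\em $j$-bad} if $x_j$ takes infinitely many values on $(\dif h)^{-1}(\Sigma)$ for some irreducible $\Sigma$ as in the statement.
 A bad polynomial is $j$-bad for some $j$. We fix $j$, and we may assume $D$ large.
 The idea is to test $h$ on more hyperplanes $x_j=c$ than there are parameters for $\Sigma$.

 Let $H$ be the affine space over $\overline{\mb{F}}_p$ of $\binom{2n+\delta}{\delta}$-tuples of polynomials of degree $\leq\delta$ in $(x,\xi)$.
 For a point $b$ of $H$, let $\Sigma_b$ be the common zero set of the tuple.
 Every irreducible $\Sigma$ of degree $\leq\delta$ is of the form $\Sigma_b$ with $b\in H(\kappa)$, once we embed $\overline{\mb{F}}_p$ in $\kappa$. Put
 \[
  m=\dim H+1,\qquad r=\lfloor D/pm\rfloor,\qquad q=p^r.
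 \]
 For $c=(c_1,\dots,c_m)\in\mb{F}_q^m$, let $I_c\subset H\times(T^*\A^n)^m$ be the closed set of points $(b,(y_\nu,\zeta_\nu)_{\nu=1}^m)$ such that $(y_\nu,\zeta_\nu)\in\Sigma_b$ and $x_j(y_\nu)=c_\nu$ for all $\nu$.
 Let $I_c^\circ$ be the open subset of points at which the fiber of $I_c\to H$ has dimension $\leq m(n-1)$. Then
 \[
  \dim I_c^\circ\leq(m-1)+m(n-1)<mn.
 \]
 The closure of $I_c^\circ$ is a union of components of $I_c$, so its degree is at most a constant $C_1$ depending only on $n$ and $\delta$.
 For $h$ of degree $\leq D$, define
 \[
  \varphi_h\colon I_c^\circ\to\A^{mn},\qquad
  \bigl(b,(y_\nu,\zeta_\nu)_\nu\bigr)\mapsto\Bigl(\zeta_{\nu,i}-\frac{\partial h}{\partial x_i}(y_\nu)\Bigr)_{\nu,i}.
 \]
 By B\'ezout's inequality applied to the graph, the image of $\varphi_h$ lies in a hypersurface of degree $\leq C_1D^{mn}$.
 Call $(h,c)$ {\em critical} if this image contains $0$.
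 Call $c$ {\em free} if the $c_\nu$ have degree $r$ over $\Fp$ and are pairwise non-conjugate.
 We count the critical pairs with $c$ free in two ways.

 First fix a free $c$. For polynomials $P_1,\dots,P_n$ over $\Fp$ in one variable, of degree $<mr$, put $g_P=\sum_ix_iP_i(x_j)^p$.
 Its degree is $\leq D$, and $\partial g_P/\partial x_i=P_i(x_j)^p$. Hence
 \[
  \varphi_{h+g_P}=\varphi_h-u(P),\qquad u(P):=\bigl(P_i(c_\nu)^p\bigr)_{\nu,i}.
 \]
 By the Chinese remainder theorem, $P\mapsto u(P)$ is a bijection onto $\mb{F}_q^{mn}$.
 A hypersurface of degree $a$ contains at most a proportion $a/q$ of $\mb{F}_q^{mn}$.
 So, for each $h$, the pair $(h+g_P,c)$ is critical for at most a proportion $C_1D^{mn}/q$ of the $P$.
 Averaging over $h$, we find that $(h,c)$ is critical for at most a proportion $C_1D^{mn}/q$ of the $h$.

 Now fix a $j$-bad $h$, with $\Sigma=\Sigma_b$.
 Since $x_j$ is non-constant on the irreducible set $\Sigma$, its fibers in $\Sigma$ have dimension $\leq n-1$.
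 So every point of $I_c$ over $b$ lies in $I_c^\circ$.
 It follows that $(h,c)$ is critical as soon as each $c_\nu$ is a value of $x_j$ on $Y=(\dif h)^{-1}(\Sigma)$.

 The set $Y$ has degree $\leq\delta D^n$.
 It contains an irreducible curve of degree $\leq\delta D^n$ on which $x_j$ is non-constant.
 To see this, take a component on which $x_j$ is non-constant and cut it repeatedly: in dimension $\geq2$, a general hyperplane section is irreducible and meets two given fibers of $x_j$.
 A value omitted by $x_j$ on this curve is taken at a point at infinity of its normalized completion, and there are at most $\delta D^n$ such points.
 As $D\to\infty$, we have $\delta D^n/q\to0$, and the proportion of free $c$ tends to $1$.
 Thus, for $D$ large independently of $h$, at least half of the $c\in\mb{F}_q^m$ are free and make $(h,c)$ critical.

 Comparing the two counts, the proportion of $j$-bad polynomials is at most $2C_1D^{mn}/q$. This proves the proposition, with any $\varepsilon<1/pm$.
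\end{proof}

\para
We say that a property holds for {\em almost all} $h\in\Fp[x]$ if the polynomials failing it satisfy a bound as in the proposition.
Fix a family $(T,\cF)$ on $\A^n_{\Fp}$, and let $R$ be an $\Fp$-algebra.
Call $g\in R[x]$ {\em isolating} if, for every degeneration $(K,s,\tau)$ of $T$ and every homomorphism $R\to\kappa$, the set $(\dif\bar g)^{-1}(\SSt(\cF_s))$ is finite.
Here $\bar g$ is the image of $g$ in $\kappa[x]$.
By Theorem \ref{ssthm}, the complex $\Psi(\cF_s\otimes\cL(g/\tau))$ then has finite support for every homomorphism $R\to V$.

\begin{cor}
 \label{isolating}
 Almost all $h\in\Fp[x]$ are isolating.
 More generally, let $w\in R$, and let $g\in R[x]$ be isolating modulo $w$.
 Then $g+wh$ is isolating for almost all $h\in\Fp[x]$.
\end{cor}
\begin{proof}
 The first assertion follows from Theorem \ref{ssthm} and Proposition \ref{count}.
 For the second, only the homomorphisms $R\to\kappa$ with $\bar w\neq0$ need be considered.
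 For these, $(\dif\bar g+\bar w\,\dif h)^{-1}(\SSt(\cF_s))=(\dif h)^{-1}(\Sigma)$, where $\Sigma$ is the inverse image of $\SSt(\cF_s)$ under the automorphism $(x,\xi)\mapsto(x,\partial\bar g/\partial x+\bar w\xi)$.
 These sets $\Sigma$ have dimension $\leq n$ and bounded degree, so the proposition applies again.
\end{proof}

For example, two isolating polynomials $g_0,g_1$ are joined by an isolating family $(1-u)g_0+ug_1+u(1-u)h$ over $\A^1_u$.
The introduction of \cite{A1} gives the failure of finiteness along a path between two functions as the reason for iterating the deformation.
The corollary shows that, between isolating polynomials, the path can be chosen so that finiteness holds.

\section{Recollections on flat \'etale systems}
\label{sect5}

\para\label{flet}
Let $X\to S$ be a morphism of finite type of separated noetherian schemes.
The group $\FlEt(X/S)$ and its subgroups $\FlEt_r(X/S)$ are defined in \cite[Definition 4.7]{A1}; see also \cite[\S4]{A2}.
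We use only the following properties.
\begin{enumerate}
 \item[(F1)] A system $F$ has a fiber $F_u\in\mr{K}_0\Cons(X_u)$ at each geometric point $u$ of $S$, and fibers are compatible with pullback of systems.
 The system lies in $\FlEt_r$ if and only if each $F_u$ is the class of a complex with support of dimension $\leq r$.
 \item[(F2)] Over a strictly henselian trait, the special fiber of a system is obtained from its geometric generic fiber by taking nearby cycles.
 \item[(F3)] A complex which is ULA over $S$ defines a system, whose fibers are the classes of the fibers of the complex.
\end{enumerate}
An equality in $\mr{K}_0$ involves finitely many complexes and triangles, so it can be spread out and specialized.
Hence the condition on $F_u$ in (F1) may be tested after enlarging the field of $u$.
It is therefore enough to test one geometric point above each point of $S$.

Every non-trivial specialization in a noetherian scheme is realized by a strictly henselian trait [EGA II, 7.1.7].
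An algebraic closure of the function field of such a trait is a valued field, and the nearby cycles in (F2) are given by the functor $\Psi$ of \ref{HSfacts}.

\para
Put $\Box=\mb{P}^1\setminus\{1\}$, with coordinate $t$.
For a scheme $\mbf{V}$ over $\Box$, let $\mbf{V}_{\mr{md}}$ be the closure of the generic fiber, and let $\mbf{V}_\infty$ be the fiber of $\mbf{V}_{\mr{md}}$ at $\infty$.
An {\em $\Mdf$-sequence} of length $l$ consists of proper morphisms $\mbf{V}_i\to\mbf{V}_{i-1,\infty}\times\Box$ for $1\leq i\leq l$, where $\mbf{V}_{0,\infty}=S$.
It is {\em principal} if these morphisms are surjective.

Let $F\in\FlEt(X/S)$, let $\mbf{f}=(f_1,\dots,f_l)$ be functions on $X$, and put $F^{(0)}=F$.
The sequence is {\em adapted to $(F;\mbf{f})$} if, for each $i$ in turn, $F^{(i-1)}\otimes\cL(f_it)$ is a flat \'etale system over $\mbf{V}_i$; its restriction to $\mbf{V}_{i,\infty}$ is then denoted by $F^{(i)}$.
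One writes $F[\{\mbf{V}_i\}]_\infty$ for $F^{(l)}$.
Principal adapted sequences exist by \cite{A1}.
The symbol $\vee$ denotes concatenation.

At a geometric point of $\mbf{V}_{i,\mr{md}}$ with $t\neq\infty$, lying over a point $w$ of $\mbf{V}_{i-1,\infty}$, the fiber of the system over $\mbf{V}_i$ is $F^{(i-1)}_w\otimes\cL(f_it)$.
At generic points this is the definition, and elsewhere it follows from (F2) and (\ref{twist}).
Now consider a strictly henselian trait mapping to $\mbf{V}_{i,\mr{md}}$, with closed point over $\infty$ and generic point over the generic point of $\Box$.
Let $K$ be the associated valued field.
We get points $w\in\mbf{V}_{i-1,\infty}(K)$ and $u\in\mbf{V}_{i,\infty}(\kappa)$, and (F2) gives
\begin{equation}
 \label{step}
 F^{(i)}_u=\Psi\bigl(F^{(i-1)}_w\otimes\cL(f_i/\tau)\bigr),\qquad\tau=1/t.
\end{equation}
This equality persists under extension of $K$.

\begin{lem}
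 \label{cover}
 Let $S\to B$ be a morphism of affine schemes, with $S$ noetherian and $B$ of finite type over $k$.
 Let $X_0\to B$ be separated of finite type, and put $X=X_0\times_BS$.
 Let $F\in\FlEt(X/S)$, and let $\mbf{f}=(f_1,\dots,f_l)$ be functions on $X_0$.
 There is a family $(T,\cF)$ on $X_0/B$ with the following property.
 For every $h\in\cO(X_0)$ and every $\Mdf$-sequence adapted to $(F;\mbf{f}\vee\{h\})$, each point of $\mbf{V}_{l+1,\infty}$ lies under a geometric point $u$ such that
 \[
  F^{(l+1)}_u=\bigl[\Psi\bigl(\cF_s\otimes\cL(h/\tau)\bigr)\bigr]
 \]
 for some degeneration $(K,s,\tau)$ of $T$.
 If $S=B$, we can take $\dim T\leq\dim S$.
\end{lem}
\begin{proof}
 Let $G$ be a system over a noetherian $B$-scheme $S'$.
 Say that a family $(T,\cF)$ {\em covers} $G$ if each point of $S'$ lies under a geometric point $u$ such that $G_u=[\cF_s]$, for a point $s$ of $T$ with the same field and the same image in $B$ as $u$.

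 We first cover $F$.
 Its fiber at a geometric generic point of $S$ is the class of a complex.
 This complex spreads out over an integral affine scheme $S_1$, quasi-finite over $S$.
 After shrinking $S_1$ it is ULA [SGA $4\frac12$, Th.\ finitude, 2.13].
 By (F2), it represents the fiber of $F$ at some geometric point above each point of $S_1$.
 The image of $S_1$ contains a non-empty open subset of $S$.
 By noetherian induction we obtain an affine $S_1$, quasi-finite and surjective over $S$, and a complex on $X_{S_1}$ with the same property.
 This complex descends to a $B$-scheme $T_0$ of finite type, which gives a family $(T_0,\cF_0)$ covering $F$.
 If $S=B$ we take $T_0=S_1$.

 For $1\leq i\leq l$, let $(T_i,\cF_i)$ be obtained from $(T_{i-1},\cF_{i-1})$ and $f_i$ by Corollary \ref{limitfam}.
 Put $(T,\cF)=(T_l,\cF_l)$. Then $\dim T\leq\dim T_0$, and neither $h$ nor the $\Mdf$-sequence has been used.

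 Put $f_{l+1}=h$, let $1\leq i\leq l+1$, and suppose that $(T_{i-1},\cF_{i-1})$ covers $F^{(i-1)}$.
 A point of $\mbf{V}_{i,\infty}$ is a specialization of a generic point of $\mbf{V}_{i,\mr{md}}$, so it arises from a trait as in (\ref{step}).
 Two geometric points above the same point have a common extension.
 So, after enlarging $K$, we have $F^{(i-1)}_w=[\cF_{i-1,s}]$ for some $s\in T_{i-1}(K)$ with the same image in $B$ as $w$.
 This $s$ is centered on $B$, since the trait maps to $B$. By (\ref{step}),
 \[
  F^{(i)}_u=\bigl[\Psi\bigl(\cF_{i-1,s}\otimes\cL(f_i/\tau)\bigr)\bigr].
 \]
 For $i\leq l$ this shows that $(T_i,\cF_i)$ covers $F^{(i)}$. For $i=l+1$ it is the assertion of the lemma.
\end{proof}

\section{Main result}
\label{sect6}

\para\label{setting}
Let $X\to S$ be a morphism of finite type of separated noetherian $\Fp$-schemes, and let $\pi=(x_1,\dots,x_n)\colon X\to\A^n_S$ be a quasi-finite $S$-morphism.
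Let $F\in\FlEt(X/S)$, and let $\mbf{f}$ be a finite ordered set of functions on $X$.

For a $V$-point of $S$, a complex $\mc{H}\in\Cons(X_K)$ and $h\in V[x]$, we have
\begin{equation}
 \label{quasifinite}
 \dim\Supp\Psi\bigl(\mc{H}\otimes\cL(h/\tau)\bigr)\leq\dim\Supp\Psi\bigl(\pi_!\mc{H}\otimes\cL(h/\tau)\bigr).
\end{equation}
Indeed, by Zariski's main theorem we can write $\pi=\bar\pi\circ\iota$, with $\iota$ an open immersion and $\bar\pi$ finite.
The complex on the left is the restriction of $\Psi(\iota_!\mc{H}\otimes\cL(h/\tau))$ to $X_\kappa$, and the one on the right is its direct image under $\bar\pi$.

\begin{thm}
 \label{main}
 In the situation of {\normalfont\ref{setting}}, almost all $h\in\Fp[x_1,\dots,x_n]$ have the following property:
 for every $\Mdf$-sequence $\{\mbf{V}_i\}$ adapted to $(F;\mbf{f}\vee\{h\})$, the system $F[\{\mbf{V}_i\}]_\infty$ belongs to $\FlEt_0$.
\end{thm}
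\begin{proof}
 The property can be checked over the members of a finite affine covering of $S$, so we may assume $S$ affine.
 By [EGA IV, 8.8.2, 8.10.5], the scheme $X$, the quasi-finite separated morphism $\pi$ and the functions $\mbf{f}$ descend to an affine scheme $B$ of finite type over $\Fp$.
 Let $(T,\cF)$ be the family given by Lemma \ref{cover} with $k=\Fp$.
 Then $(T,\pi_!\cF)$ is a family on $\A^n_{\Fp}$.
 By Corollary \ref{isolating}, almost all $h$ are isolating for it.
 For such $h$, the inequality (\ref{quasifinite}) over $B$ shows that $\Psi(\cF_s\otimes\cL(h/\tau))$ has finite support for every degeneration of $T$.
 We conclude by Lemma \ref{cover} and \ref{flet}.
\end{proof}

\begin{thm}
 \label{maindeg}
 Let $k$ be an infinite field, $1\leq d\leq n$ and $D\geq1$.
 \begin{enumerate}
  \item In the situation of {\normalfont\ref{setting}}, assume that $S$ is of finite type over $k$.
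  There is a closed subset $\Theta\subset E_D$ of codimension $\geq N(d,D)-\dim S$ with the following property.
  For every $h\in E_D(k)$ outside $\Theta$ and every $\Mdf$-sequence adapted to $(F;\mbf{f}\vee\{h\})$, the system $F[\{\mbf{V}_i\}]_\infty$ belongs to $\FlEt_{d-1}$.
  \item There are an affine $k$-scheme $S$ of finite type and of dimension $N(d,D)$, and a system $F\in\FlEt(\A^n_S/S)$, with the following property.
  For every $h\in E_D(k)$ and every principal $\Mdf$-sequence adapted to $(F;\{h\})$, the system $F[\{\mbf{V}_i\}]_\infty$ does not belong to $\FlEt_{d-1}$.
 \end{enumerate}
\end{thm}
\begin{proof}
 For 1, we may again assume $S$ affine.
 Lemma \ref{cover} with $B=S$ gives a family $(T,\cF)$ with $\dim T\leq\dim S$.
 Take the set $\Theta$ given by Proposition \ref{generic} for $(T,\pi_!\cF)$, and conclude by (\ref{quasifinite}) and \ref{flet}.

 For 2, apply Proposition \ref{model} to the family $(T,\cF)$ of Example \ref{sharp}.
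 Put $S=Z$, so that $\dim S\leq N(d,D)$, and let $F$ be the system defined by $\cG$.
 Let $h\in E_D(k)$, and let $K$ be an algebraic closure of $\bar k(\!(\tau)\!)$.
 By the example, there is $s\in T(K)$ with $\Psi(\cF_s\otimes\cL(h/\tau))\cong i_*\Lambda$.
 Lift $s$ to $z\in Z(V)$.

 The $V$-point $(z,1/\tau)$ of $S\times\Box$ lifts to $\mbf{V}_1$, which is proper and surjective over $S\times\Box$.
 The lift lies in $\mbf{V}_{1,\mr{md}}$, because $\tau$ is transcendental over $k$.
 It is defined over the ring of integers of a finite extension of $\bar k(\!(\tau)\!)$, so (\ref{step}) applies.
 Thus one fiber of $F[\{\mbf{V}_i\}]_\infty$ is $[i_*\Lambda]$.
 This class has rank $1$ at the generic point of $\A^d$, so it is not the class of a complex with support of dimension $<d$.
 Finally, 1 forces $\dim S=N(d,D)$.
\end{proof}

\begin{rem}
 \label{remarks}
 The following observations show in what sense Theorem \ref{main} is optimal.
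 They all use the fact that the constant sheaf on a closed subvariety on which $h$ is constant is unchanged by the deformation.
 \begin{enumerate}
  \item The dimension $0$ cannot be lowered, as a skyscraper sheaf shows.

  \item The decay cannot be faster than exponential.
  Take $S=\Spec\Fp$ and the constant sheaf on a coordinate axis of $\A^n$.
  The polynomials which are constant on this axis fail, and their proportion is $p^{-D}$.

  \item Over $\Fp$ there is no degree bound independent of $F$, even for $S=\Spec\Fp$ and $X=\A^2$.
  Given $D$, choose for each of the finitely many $h$ of degree $\leq D$ a curve on which it is constant.
  All these $h$ fail for the direct sum of the constant sheaves on these curves.

  \item The quasi-finite morphism $\pi$ is necessary if the functions on $X$ are to handle all systems after every base change.
  Suppose that no such $\pi$ exists.
  Since $X\times_SX$ is noetherian, we can choose $x_1,\dots,x_n$ so that its closed subscheme $X\times_{\A^n_S}X$ is minimal.
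  Every function on $X$ is then constant on the geometric fibers of $X\to\A^n_S$, and one of these fibers contains a curve.
  The constant sheaf on this curve is a system over a geometric point of $S$, and no sequence of functions on $X$ lowers its dimension.
 \end{enumerate}
\end{rem}

\begin{thebibliography}{HHM}
\footnotesize
\bibitem[A1]{A1} T. Abe, {\em Ramification theory from homotopical point of view, I}, arXiv:2206.02401.
\bibitem[A2]{A2} T. Abe, {\em Ramification theory from homotopical point of view, II}, arXiv:2206.02402.
\bibitem[A3]{A3} T. Abe, {\em On the Serre conjecture for Artin characters in the geometric case}, arXiv:2405.19601.
\bibitem[BXY]{BXY} K. Bao, J. Xiong, E. Yang, {\em Characteristic cycles and non-acyclicity classes for constructible \'etale sheaves}, arXiv:2610.25732.
\bibitem[B]{B} A. Beilinson, {\em Constructible sheaves are holonomic}, Selecta Math. {\bf 22} (2016), 1797--1819.
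\bibitem[HS]{HS} D. Hansen, P. Scholze, {\em Relative perversity}, Comm. Amer. Math. Soc. {\bf 3} (2023), 631--668; arXiv:2109.06766.
\bibitem[HHM]{HHM} D. Haskell, E. Hrushovski, D. Macpherson, {\em Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. {\bf 597} (2006), 175--236.
\bibitem[He]{He} J. Heintz, {\em Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. {\bf 24} (1983), 239--277.
\bibitem[HY]{HY} H. Hu, E. Yang, {\em Relative singular support and the semi-continuity of characteristic cycles for \'etale sheaves}, Selecta Math. {\bf 24} (2018), 2235--2273.
\bibitem[KL]{KL} N. Katz, G. Laumon, {\em Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES {\bf 62} (1985), 145--202.
\bibitem[La]{La} G. Laumon, {\em Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES {\bf 65} (1987), 131--210.
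\bibitem[LZ]{LZ} Q. Lu, W. Zheng, {\em Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma {\bf 10} (2022), e10.
\bibitem[O]{O} F. Orgogozo, {\em Modifications et cycles proches sur une base g\'en\'erale}, Int. Math. Res. Not. (2006), Art. ID 25315.
\bibitem[P]{P} B. Poonen, {\em Bertini theorems over finite fields}, Ann. of Math. {\bf 160} (2004), 1099--1127.
\bibitem[S]{S} T. Saito, {\em The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. {\bf 207} (2017), 597--695.
\bibitem[SXY]{SXY} T. Saito, J. Xiong, E. Yang, {\em Singular supports, characteristic cycles, and microlocalization of constructible sheaves}, arXiv:2609.06625.
\bibitem[Tak]{Tak} K. Takeuchi, {\em Fourier transforms of irregular holonomic D-modules, singularities at infinity of meromorphic functions and irregular characteristic cycles}, arXiv:2211.04113.
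\bibitem[Tam]{Tam} D. Tamarkin, {\em Microlocal condition for non-displaceability}, arXiv:0809.1584.
\end{thebibliography}

\end{document}
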